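\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\koniec}{\begin{flushright}$\Box$\end{flushright}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\om{\omega}
\def\ov{\overline}
\def\ep{\epsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{col}[theo]{Corollary}

\begin{document}
\title{Compact anti-self-dual four-manifolds\\ with a parallel two-form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Compact anti-self-dual manifolds of type $(++--)$ with non-zero topological
signature are constructed. It is shown that for any finite $k$ every Kodaira
fibration has a branched double cover which carries a scalar-flat indefinite
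K\"ahler metric of class $C^k$. This answers a question of Kamada for metrics of
finite differentiability. The equation to be solved is ultra-hyperbolic, but it
is coercive when the Ricci tensor is negative definite, and such solutions are
unique in their cohomology class. On $S^2\times S^2$ it is proved that all
scalar-flat indefinite K\"ahler metrics are Zollfrei, and that the Zollfrei
condition is closed among anti-self-dual metrics.
\end{abstract}

\section{Introduction}
In Euclidean signature the anti-self-duality (ASD) equations for a conformal
structure are elliptic, and compact solutions can be found by analysis. In
signature $(++--)$ they are ultra-hyperbolic, and compact solutions have come
from explicit formulae or from twistor constructions \cite{DW,DGM}. The examples
include conformally flat manifolds, tori and Kodaira surfaces \cite{Pet}, and an
infinite-dimensional family on $S^2\times S^2$ \cite{Tod,Ka05,LM}. In all compact
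examples which I know from the literature the topological signature $\tau$
vanishes, so the Weyl curvature carries no instanton number.

The ASD equations simplify if the metric admits a non-zero parallel self-dual
two-form $\om$. There are three cases, according to the sign of $\om\wedge\om$.
\begin{itemize}
\item If $\om\wedge\om=0$, then $\pm\om$ is locally the square of a parallel real
spinor, and the metric is null-K\"ahler. Dunajski \cite{D02} reduced the ASD
condition to a pair of equations: a Monge--Amp\`ere expression in a potential
equals a function $f$, and $f$ solves the wave equation of the metric.
\item If $\om\wedge\om<0$, then there are two transverse parallel null
foliations, and the metric is para-K\"ahler.
\item If $\om\wedge\om>0$, then the metric is K\"ahler. It is ASD exactly when
its scalar curvature vanishes \cite{Ka02}.
\end{itemize}
I shall study the analogue of Dunajski's pair of equations in the last case. Here
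the Ricci tensor can be definite, and this changes the analysis completely.
\begin{defi}
An ASD K\"ahler metric on a complex surface is a scalar-flat K\"ahler metric of
signature $(++--)$. It is called negative if its Ricci tensor is negative
definite.
\end{defi}
The basic negative example is the difference of the hyperbolic metrics on the two
factors of a bidisc.

Building on work of Petean \cite{Pet}, Kamada \cite{Ka02} listed the compact
surfaces which might carry ASD K\"ahler metrics. He left open whether they exist
on surfaces of general type with $\tau>0$, and on properly elliptic surfaces (see
\cite[Section 3]{DGM}). The main result of this paper, Theorem \ref{main}, is as
follows.
\begin{quote}
{\em For every finite $k$, every Kodaira fibration has a double cover, branched
along fibres, which carries a negative ASD K\"ahler metric of class $C^k$.}
\end{quote}
These covers are of general type and have $\tau>0$. The cover depends on $k$, and
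I do not prove that the metrics are $C^\infty$, so the smooth version of Kamada's
first question remains open.

In Section \ref{Skahler} I shall write down the equations, prove a uniqueness
theorem of Calabi's type, and answer Kamada's second question in the negative.
Section \ref{Scoercive} contains a general existence theorem, which is applied to
Kodaira fibrations in Section \ref{Skodaira}. Section \ref{Stwistor} treats
smooth metrics on $S^2\times S^2$. The global twistor theory of LeBrun and Mason
\cite{LM} assumes that the metric is Zollfrei, and they proved that this condition
is open. It will be shown that it is also closed, and that it is automatic for
ASD K\"ahler metrics. The Sobolev estimates are collected in the Appendix.

\section{K\"ahler metrics in signature $(++--)$}
\label{Skahler}
Let $X$ be a compact connected complex surface. Integrals over $X$ and the
signature $\tau(X)$ refer to the complex orientation. A K\"ahler metric of
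signature $(++--)$ is the same as a closed real $(1,1)$-form $\om$ such that
$-\om^2$ is a positive volume form. Self-duality always refers to the opposite
orientation, given by $\om^2$.

For a volume form $\mu$, let $\ddb\log\mu$ be the global two-form computed from
the coefficient of $\mu$ in holomorphic coordinates. Then
\[
\sigma=\ddb\log(-\om^2)
\]
is minus the Ricci form, and $[\sigma]=-2\pi c_1(X)$. The metric is ASD if and
only if $\sigma\wedge\om=0$. It is negative if and only if, in addition, $\sigma$
is a positive $(1,1)$-form.
\begin{prop}
\label{system}
Let $\om_0$ be a closed real $(1,1)$-form, let $\mu$ be a positive volume form,
and put $\sigma_0=\ddb\log\mu$. If real functions $\phi, f$ satisfy
\be
\label{eq1}
(\om_0+\ddb\phi)^2=-e^f\mu,
\ee
\be
\label{eq2}
(\sigma_0+\ddb f)\wedge(\om_0+\ddb\phi)=0,
\ee
then $\om=\om_0+\ddb\phi$ is an ASD K\"ahler metric with $\sigma=\sigma_0+\ddb f$.
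\end{prop}
{\bf Proof:} Equation (\ref{eq1}) fixes the signature and gives the formula for
$\sigma$. Equation (\ref{eq2}) is then $\sigma\wedge\om=0$.
\koniec
\begin{theo}
\label{unique}
A cohomology class on $X$ contains at most one negative ASD K\"ahler metric of
class $C^4$.
\end{theo}
{\bf Proof:} Let $\om,\om'$ be two such metrics. The positive form $\sigma$ makes
$X$ K\"ahler in the usual sense, so $\om'=\om+\ddb\phi$. Write $\om^2=-\mu$ and
$\om'^2=-e^f\mu$, so that $\sigma'=\sigma+\ddb f$. Expanding $\om'^2-\om^2$ and
$2(\sigma'\wedge\om'-\sigma\wedge\om)$ gives
\[
\ddb\phi\wedge(\om+\om')=(1-e^f)\mu,\qquad
\ddb f\wedge(\om+\om')+\ddb\phi\wedge(\sigma+\sigma')=0.
\]
Multiply the first equation by $f$ and the second by $\phi$, and integrate by
parts. The terms containing $\om+\om'$ are equal, and therefore
\[
\int_X f(e^f-1)\mu+\int_X i\partial\phi\wedge\ov\partial\phi\wedge(\sigma+\sigma')=0.
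\]
Both integrands are non-negative, so $\d\phi=0$.
\koniec
Kamada's second question is settled by known results in symplectic topology.
\begin{prop}
A minimal properly elliptic surface with $\tau=0$ has no ASD K\"ahler metric.
\end{prop}
{\bf Proof:} Such a surface has Euler number zero. After a finite unramified cover
it is a principal elliptic bundle $X$ over a curve $C$ of genus at least three
\cite{Wall}. Thus $X$ is diffeomorphic to $S^1\times Y$, where $Y\rightarrow C$ is
a circle bundle. It has $b_1\geq 7$ and $b_\pm=b_1-1>1$.

Suppose that $\om$ is ASD K\"ahler, and let $K_\om$ be the canonical class of the
symplectic manifold $(X,\om)$. It is a Seiberg--Witten basic class \cite{Ta}, so
by the adjunction inequality \cite{KM} it vanishes on embedded tori of square
zero. Apply this to the products of $S^1$ with knots in $Y$, and to the preimages
in $Y$ of simple closed curves in $C$. If $Y$ is non-trivial these tori span
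$H_2(X,\R)$. If $Y$ is trivial they span the kernel of $c_1(X)$. In both cases
$K_\om$ is a multiple of $c_1(X)$ in real cohomology, so $\sigma\wedge\om=0$ gives
$K_\om\cdot[\om]=0$. When $b_+>1$ this forces $K_\om$ to be torsion \cite{Ta}.
But a closed symplectic four-manifold with torsion canonical class has $b_1\leq4$
\cite{Ba,Li}.
\koniec

\section{The ASD K\"ahler condition as a coercive system}
\label{Scoercive}
Consider first $g_1-g_2$ on a product of two surfaces of the same constant
curvature $\kappa$. On a product of Laplace eigenfunctions with eigenvalues
$\lambda_1,\lambda_2\geq0$, the linearisation of (\ref{eq1},\ref{eq2}) reduces to
multiplication by
\be
\label{symbol}
(\lambda_1-\lambda_2)^2-2\kappa(\lambda_1+\lambda_2).
\ee
For $\kappa=1$ this vanishes whenever the two spherical harmonics have
consecutive degrees. For $\kappa=-1$ it is at least $2(\lambda_1+\lambda_2)$. In
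that case the fourth order operator is invertible modulo constants, although its
inverse gains only two derivatives. I shall show that this suffices for the
non-linear problem, with constants independent of the volume of $X$.

Let $\om_0,\mu,\sigma_0$ be smooth data as in Proposition \ref{system}, with
$\sigma_0$ positive. In this section the connection $\nabla$, the Laplacian
$\Delta=\nabla^*\nabla$ and all norms belong to the {\em Riemannian} K\"ahler
metric $\sigma_0$. The inner product $\langle\ ,\ \rangle$ and the $H^j$ norms
$\|\ \|_j$ are taken with the measure $\nu=\sigma_0^2$. Define three error
functions by
\be
\label{errors}
\mu=(1+e_0)\nu,\qquad \om_0^2+\mu=e_1\nu,\qquad \sigma_0\wedge\om_0=e_2\nu.
\ee
\begin{theo}
\label{exist}
Let $s\geq8$ be an even integer and let $A\geq1$. There are constants
$\ep_0,C>0$, depending only on $s$ and $A$, with the following property. Suppose
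that $0<\ep\leq\ep_0$ and
\begin{enumerate}
\item[{\em(a)}] the injectivity radius of $\sigma_0$ is at least $1/A$, and its
curvature tensor is bounded by $A$ together with its first $2s$ derivatives;
\item[{\em(b)}] $|\om_0|\leq A$, and $|\nabla^j\om_0|\leq\ep$ for $1\leq j\leq s$;
\item[{\em(c)}] $\|e_i\|_s\leq\ep$ for $i=0,1,2$;
\item[{\em(d)}] $|\langle e_2,\psi\rangle|\leq\ep\|\d\psi\|_0$ for every smooth
function $\psi$.
\end{enumerate}
Then {\em(\ref{eq1},\ref{eq2})} have a solution with
$\|f\|_s+\|\d\phi\|_s\leq C\ep$, and $\om_0+\ddb\phi$ is a negative ASD K\"ahler
metric of class $C^{s-4}$.
\end{theo}
{\bf Proof:} The letters $c,C$ denote positive constants depending only on $s$ and
$A$. For a real $(1,1)$-form $\alpha$ put
\[
L_\alpha u=(\alpha\wedge\ddb u)/\nu.
\]
If $\alpha$ is closed then $L_\alpha$ is symmetric, by Stokes' theorem. Also
$L_{\sigma_0}=-\Delta/4$. With $\om=\om_0+\ddb\phi$, the equations are $F=G=0$,
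where
\begin{eqnarray*}
F&=&\frac{\om^2+e^f\mu}{2\nu}
=L_{\om_0}\phi+\frac12L_{\ddb\phi}\phi+\frac12(f+q),\\
G&=&-\frac{(\sigma_0+\ddb f)\wedge\om}{\nu}=\frac14\Delta\phi-L_\om f-e_2,
\end{eqnarray*}
and $q=(e^f-1-f)+(e^f-1)e_0+e_1$.

Let $f,\phi$ be any smooth functions, and set
\[
N_j^2=\|f\|_j^2+\|\d\phi\|_j^2,\qquad N=N_s.
\]
Assume that $N\leq1$ and $\ep\leq1$. By (\ref{A1}) we have
$\|q\|_s\leq C(N^2+\ep)$, and
\be
\label{sup}
|\nabla^j\phi|\leq CN\quad(1\leq j\leq s-2),\qquad
|\nabla^jf|\leq CN\quad(0\leq j\leq s-3).
\ee
In particular $|\om|\leq C$.

\smallskip\noindent
{\bf The estimate of order zero.}
Put $E_0=\langle F,f\rangle+\langle G,\phi\rangle$. The symmetry of $L_\om$ gives
\[
E_0=\frac12\|f\|_0^2+\frac14\|\d\phi\|_0^2
-\frac12\langle L_{\ddb\phi}\phi,f\rangle+\frac12\langle q,f\rangle
-\langle e_2,\phi\rangle.
\]
Using (\ref{sup}) and (d) we obtain
\be
\label{low}
E_0\geq\frac14N_0^2-C(N^3+\ep N).
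\ee
{\bf The estimate of order $s$.}
Put $P=\Delta^{s/2}$ and $E_s=\langle PF,Pf\rangle+\langle PG,P\phi\rangle$. Note
that
\be
\label{Pbounds}
\|Pf\|_0+\|P\phi\|_1\leq CN,\qquad \|P\phi\|_0\leq CN_{s-1}.
\ee
Define $R_1$ and $R_2$ by
\[
PF=L_\om P\phi+\frac12P(f+q)+R_1,\qquad
PG=\frac14\Delta P\phi-L_\om Pf-Pe_2-R_2.
\]
The terms $L_\om P\phi$ and $L_\om Pf$ contain more derivatives than $N$
controls. However $\om$ is closed, so their contributions to $E_s$ cancel exactly:
\be
\label{Es}
E_s=\frac12\|Pf\|_0^2+\frac14\|\d P\phi\|_0^2
+\Big\langle\frac12Pq+R_1,Pf\Big\rangle-\langle Pe_2+R_2,P\phi\rangle.
\ee

To compute the remainders, write $L_\alpha u=Q(\alpha,\nabla^2u)$. The bilinear
form $Q$ is parallel because $\sigma_0$ is K\"ahler. Let $*$ denote contractions
with parallel coefficients. The Leibniz rule and the Ricci identities give
\[
PQ(\alpha,T)=Q(\alpha,PT)+\sum_{a=1}^s\nabla^a\alpha*\nabla^{s-a}T,
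\]
\[
P\nabla^2u=\nabla^2Pu+\sum_{b=1}^s\nabla^{s-b}\mathrm{Rm}*\nabla^bu.
\]
The expression $L_{\ddb\phi}\phi$ is a symmetric quadratic form in $\nabla^2\phi$.
When $P$ is applied to it, the two terms in which all derivatives fall on one
factor are equal. They combine to cancel the factor $1/2$ in $F$. Therefore
\begin{eqnarray*}
R_1&=&\sum_{b=1}^s\om*\nabla^{s-b}\mathrm{Rm}*\nabla^b\phi
+\sum_{a=1}^s\nabla^a\om_0*\nabla^{s+2-a}\phi
+\sum_{a=1}^{s-1}\nabla^{a+2}\phi*\nabla^{s+2-a}\phi,\\
R_2&=&\sum_{b=1}^s\om*\nabla^{s-b}\mathrm{Rm}*\nabla^bf
+\sum_{a=1}^s\nabla^a\om_0*\nabla^{s+2-a}f
+\sum_{a=1}^{s}\nabla^{a+2}\phi*\nabla^{s+2-a}f.
\end{eqnarray*}

The three sums in $R_1$ have $L^2$ norms at most $CN_{s-1}$, $C\ep N$ and $CN^2$
respectively. For the last one, observe that both factors have order at most
$s+1$. One of them has order at most $s/2+2\leq s-2$, so (\ref{sup}) applies to it.

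Now pair the three sums in $R_2$ with $P\phi$, using (\ref{Pbounds}).
\begin{itemize}
\item The first sum contributes at most $CNN_{s-1}$.
\item In the second sum the terms with $a\geq2$ have $L^2$ norm at most $C\ep N$.
For $a=1$, integrate by parts once to remove a derivative from $\nabla^{s+1}f$. It
falls on $\nabla\om_0$ or on $P\phi$. The total is at most $C\ep N^2$.
\item In the third sum, for $2\leq a\leq s-1$ both factors have $L^2$ norm at most
$CN$. The bound (\ref{sup}) applies to the first factor if $a\leq4$, and to the
second if $a\geq5$. The remaining terms are $\nabla^3\phi*\nabla^{s+1}f$ and
$\nabla^{s+2}\phi*\nabla^2f$. In each, integrate by parts once to lower the order
of the higher factor, and apply (\ref{sup}) to $\nabla^3\phi,\nabla^4\phi$ and to
$\nabla^2f,\nabla^3f$. The total is at most $CN^3$.
\end{itemize}
Substituting in (\ref{Es}) and using (\ref{A3}) yields
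\[
E_s\geq cN^2-CN_0^2-CNN_{s-1}-C(N^3+\ep N).
\]
By (\ref{A2}), the term $CNN_{s-1}$ is at most $cN^2/2$ plus a multiple of
$N_0^2$. In view of (\ref{low}) there are therefore positive constants
$K,c_1,C_1$, depending only on $s$ and $A$, such that
\be
\label{coercive}
E_s+KE_0\geq c_1N^2-C_1(N^3+\ep N).
\ee
Put $r=4C_1\ep/c_1$, and take $\ep_0$ so small that $r\leq\min(1,c_1/(4C_1))$.
Then $E_s+KE_0>0$ whenever $N=r$.

\smallskip\noindent
{\bf Construction of the solution.}
Let $V_n$ be the span of the first $n$ eigenfunctions of $\Delta$, and let
$V_n'\subset V_n$ consist of the functions of mean zero. Then $N$ is a Euclidean
norm on the space $V_n\oplus V_n'$ of pairs $(f,\phi)$. Let $T(f,\phi)$ be the
$L^2$ projection to this space of
\[
\big((K+P^2)F,\ (K+P^2)G\big).
\]
The $L^2$ product of $T(f,\phi)$ with $(f,\phi)$ is $E_s+KE_0$. Hence the linear
homotopy from $T$ to the identity has no zeros on the sphere $N=r$. By the Brouwer
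degree, $T$ has a zero $(f_n,\phi_n)$ with $N<r$.

The operator $K+P^2$ is symmetric and acts invertibly on $V_n$ and on $V_n'$. So
at this zero $F$ is orthogonal to $V_n$, and $G$ is orthogonal to $V_n'$. Moreover
$\langle G,1\rangle=-\langle e_2,1\rangle=0$ by (d).

On the fixed surface $X$ the sequence $(f_n,\phi_n)$ is bounded in
$H^s\times H^{s+1}$. A subsequence converges weakly in this space and strongly in
$C^2$. The limit has $N\leq r$, and its $F$ and $G$ are orthogonal to every
eigenfunction, so they vanish. Finally $\om\in H^{s-1}\subset C^{s-4}$, and
$\sigma_0+\ddb f$ is positive by (\ref{sup}) if $\ep_0$ is small.
\koniec
{\bf Remarks}
\begin{itemize}
\item The cancellation in (\ref{Es}) is the one behind the positive symmetric
systems of Friedrichs \cite{Fr}. Non-linear systems of that kind were solved by
Moser \cite{Mo}, and the passage from (\ref{coercive}) to a solution is Kato's
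method of local coercivity \cite{Kato}. As in those works, $\ep_0$ depends on $s$.
There is no elliptic regularity to improve the solution afterwards.
\item The Ricci tensor of a null-K\"ahler metric is null \cite{D02}. The term
corresponding to $\Delta\phi$ is then degenerate, and the argument does not apply.
\item For an ASD K\"ahler metric $\om$ is self-dual, $\sigma$ is anti-self-dual,
and both are closed. As in \cite{D02}, they combine to a Maxwell field whose stress
tensor is proportional to the Ricci tensor.
\end{itemize}
\subsection{Example}
Let $X$ be a compact quotient of the bidisc by a group which preserves the
hyperbolic area forms $\om_1,\om_2$ of the factors. Take
\[
\sigma_0=\om_1+\om_2,\qquad\mu=\sigma_0^2,\qquad\om_0=\om_1-\om_2+\theta,
\]
where $\theta$ is a small primitive harmonic real $(1,1)$-form. Then $e_0=e_2=0$
and Theorem \ref{exist} applies. Together with Theorem \ref{unique} it shows that,
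for $k\geq4$, each real $(1,1)$-class which is orthogonal to $c_1(X)$ and close
enough to $[\om_1-\om_2]$ contains exactly one negative ASD K\"ahler metric of
class $C^k$. These metrics depend on $h^{1,1}(X)-1$ parameters, whereas the
corresponding family on $\CP^1\times\CP^1$ is infinite-dimensional \cite{LM}.

\section{ASD K\"ahler metrics on Kodaira fibrations}
\label{Skodaira}
A Kodaira fibration is a holomorphic submersion $X\rightarrow B$ from a compact
surface to a curve, with connected fibres, which is not a holomorphic fibre
bundle. Such fibrations exist \cite{Ko}. The base and the fibres have genus at
least two, $X$ is minimal of general type, and
\be
\label{signature}
3\tau(X)=c_1(K_{X/B})^2>0,
\ee
where $K_{X/B}$ is the relative canonical bundle \cite[V.14]{BHPV}.

Fine \cite{Fi} constructed Riemannian K\"ahler metrics of constant scalar
curvature on such surfaces. He gave the fibres their hyperbolic metrics and
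rescaled the base until it was almost flat. I shall use the same fibrewise
ansatz. In our problem, however, the curvature of the base must cancel that of the
fibres. The base will therefore be enlarged by branching, which keeps its
curvature equal to $-1$.

\subsection{Densely branched covers of the base}
Give $B$ its metric of curvature $-1$, and let $\delta>0$ be small. Take a maximal
$\delta$-separated subset of $B$, and delete one point if its cardinality is odd.
The resulting set $Z$ has $O(\delta^{-2})$ elements and meets every closed disc of
radius $3\delta$. Let $p:B_\delta\rightarrow B$ be a double cover branched exactly
over $Z$. Give $B_\delta$ its own metric of curvature $-1$.
\begin{lemma}
\label{cover}
There is a constant $C$, independent of $\delta$, such that $|\d p|\leq C\delta$,
the area of $B_\delta$ is at most $C\delta^{-2}$, and its injectivity radius is at
least $1/C$.
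\end{lemma}
{\bf Proof:} The area is $2\,\mbox{Area}(B)+2\pi|Z|$ by the Gauss--Bonnet and
Riemann--Hurwitz formulae.

Given a point of $B_\delta$, lift $p$ to a holomorphic map $u$ between unit discs,
so that $0$ covers this point and $u(0)=0$. By Bloch's theorem $u$ maps some
domain biholomorphically onto a Euclidean disc of radius $\beta|u'(0)|$, where
$\beta>0$ is an absolute constant. This disc contains a hyperbolic disc of radius
$2\beta|u'(0)|$. It contains no lift of a point of $Z$, because all preimages of
such a lift are critical points of $u$. Hence $2\beta|u'(0)|\leq3\delta$, which
bounds $|\d p|$.

It follows that a loop in $B_\delta$ shorter than a fixed constant is mapped into
an open disc $U$ of radius $\delta/2$. This disc contains at most one point of
$Z$, so the components of $p^{-1}(U)$ are discs. The loop is therefore
contractible, and cannot be a closed geodesic.
\koniec

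\subsection{The existence theorem}
Let $X_\delta=X\times_BB_\delta$. This is a Kodaira fibration over $B_\delta$, and
a double cover of $X$ branched along the fibres over $Z$. Its relative canonical
bundle is pulled back from $X$, so $\tau(X_\delta)=2\tau(X)$ by (\ref{signature}).
\begin{theo}
\label{main}
Let $X\rightarrow B$ be a Kodaira fibration, and let $k\geq4$ be an integer. For
all sufficiently small $\delta$ the surface $X_\delta$ carries a negative ASD
K\"ahler metric of class $C^k$. It is the only such metric in its cohomology class.
\end{theo}
{\bf Proof:} Fix an even $s\geq k+4$. I shall verify the hypotheses of Theorem
\ref{exist} with $A$ independent of $\delta$ and $\ep=O(\delta)$. Constants may
now depend on $X$ and $s$, but not on $\delta$.

\smallskip\noindent
{\bf The approximate solution.}
Use holomorphic coordinates $(z,w)$ on $X$, where $w$ is a coordinate on $B$. The
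metrics of curvature $-1$ on the fibres have area forms
$\lambda(z,w)\,i\d z\wedge\d\ov z$, with $\lambda$ smooth. The form
$\eta=\ddb\log\lambda$ is globally defined and closed. Since the curvature is
$-1$, it restricts to the area form on each fibre. Let $b_0$ and $b$ be the
hyperbolic area forms of $B$ and $B_\delta$. Define a function $\gamma$ on $X$ by
\[
\eta^2=2\gamma\,\eta\wedge b_0.
\]
Pull everything back to $X_\delta$, and put $v=\gamma\,(p^*b_0/b)$, so that
$\eta^2=2v\,\eta\wedge b$. A bar over a function will denote its mean along the
fibres with respect to $\eta$. Set
\[
\mu=2\eta\wedge b,\qquad\sigma_0=\ddb\log\mu=\eta+b,\qquad
\om_0=\eta-(1+2\ov v)b.
\]
The form $\om_0$ is closed, because $(1+2\ov v)b$ is a two-form on $B_\delta$. We
find
\[
\sigma_0^2=(1+v)\mu,\qquad\om_0^2+\mu=(v-2\ov v)\mu,\qquad
\sigma_0\wedge\om_0=(v-\ov v)\mu,
\]
so the functions in (\ref{errors}) are
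\be
\label{explicit}
e_0=-\frac{v}{1+v},\qquad e_1=\frac{v-2\ov v}{1+v},\qquad e_2=\frac{v-\ov v}{1+v}.
\ee
{\bf Conditions (a) and (b).}
Fix finitely many closed coordinate bidiscs $(z,w)$ on $X$, such that the
concentric bidiscs of half the size cover $X$. Take a point of $X_\delta$. Let $t$
be the coordinate on the unit disc covering $B_\delta$, centred at the image of
this point. In these coordinates $p$ is a holomorphic function $w(t)$, and Lemma
\ref{cover} gives $|w(t)-w(0)|\leq C\delta$ for $|t|\leq1/2$. By the Cauchy
estimates all derivatives of $w$ are $O(\delta)$ for $|t|\leq1/4$.

The bound on the injectivity radius of $B_\delta$ shows that $(z,t)$ is a chart of
fixed size around our point. Put $\eta_0=\lambda(z,w(0))\,i\d z\wedge\d\ov z$. In
this chart, with any fixed number of derivatives,
\be
\label{local}
\sigma_0=\eta_0+b+O(\delta),\qquad\om_0=\eta_0-b+O(\delta),\qquad
v,\ \ov v=O(\delta^2).
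\ee
The last estimate holds because $p^*b_0/b$ contains the factor $|w'(t)|^2$. The
form $\eta_0+b$ is a product of two hyperbolic metrics. Its coefficients are
uniformly positive and have uniformly bounded derivatives, and $\eta_0-b$ is
parallel for it. Therefore $\sigma_0$ is positive for small $\delta$, and (a) and
(b) hold.

\smallskip\noindent
{\bf Conditions (c) and (d).}
By Lemma \ref{cover} the volume of $X_\delta$ is $O(\delta^{-2})$. Hence
(\ref{explicit}) and (\ref{local}) give
\[
\|e_i\|_s\leq C\delta^2\cdot\delta^{-1}=C\delta,
\]
which is (c). Since $v-\ov v$ has mean zero on each fibre,
\[
|\langle e_2,\psi\rangle|=\Big|\int_{X_\delta}(v-\ov v)(\psi-\ov\psi)\mu\Big|
\leq C\delta\,\|\psi-\ov\psi\|_0.
\]
The fibres of $X_\delta$, with the metrics induced by $\sigma_0$, are the
hyperbolic fibres of $X$. These form a fixed compact family, so they satisfy a
uniform Poincar\'e inequality. Integrating it over $B_\delta$ gives
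$\|\psi-\ov\psi\|_0\leq C\|\d\psi\|_0$, and (d) follows.

Theorem \ref{exist} now provides the metric, and Theorem \ref{unique} its
uniqueness.
\koniec
\begin{col}
For every finite $k$ there are compact oriented four-manifolds with arbitrarily
large $|\tau|$ which carry ASD metrics of type $(++--)$ and class $C^k$. These
manifolds admit no conformally flat metric.
\end{col}
{\bf Proof:} Pull the metric on $X_\delta$ back by unramified covers of
$B_\delta$. The first Pontryagin form depends only on the Weyl tensor, so a
conformally flat metric would force $\tau=0$.
\koniec

\section{Twistor theory on $S^2\times S^2$}
\label{Stwistor}
I now turn to the manifold which gives the other sign in (\ref{symbol}). In this
section ${\cal M}=S^2\times S^2$, and all metrics are smooth and of type $(++--)$.
Write $T{\cal M}=S^A\otimes S^{A'}$ with real spin bundles, as in \cite{D02}. The
$\alpha$-planes are the planes $S^A\otimes\pi^{A'}$, and they form a circle bundle
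${\cal F}\rightarrow{\cal M}$. If the metric is ASD, their horizontal lifts are
tangent to a foliation of $\cal F$ \cite{Pen}. The leaves project to immersed
surfaces in $\cal M$, the $\alpha$-surfaces.

A metric is {\em Zollfrei} if all its null geodesics are embedded circles. I shall
use the following results (the opposite orientation is used in \cite{LM}).
\begin{theo}{\em\cite[Theorems 5.14 and A]{LM}}
\label{LMtheo}
An ASD metric on $\cal M$ is Zollfrei if and only if all its $\alpha$-surfaces are
embedded spheres. This condition is $C^2$-open among ASD metrics.
\end{theo}

Choose a complex structure on the plane bundle $S^A$. It induces an almost complex
structure $I$ on $\cal M$ for which all $\alpha$-planes are complex lines. In
particular the leaves are oriented, and two different $\alpha$-planes at a point
meet transversally and positively. The tangent and normal bundles of an
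$\alpha$-surface are both isomorphic to $S^A$ up to real line bundles, and
$c_1(I)=2e(S^A)$. So an $\alpha$-sphere $S$ with $d$ double points, counted as
pairs of branches, satisfies
\be
\label{adjunction}
c_1(I)\cdot S=4,\qquad S\cdot S=2+2d.
\ee
\begin{lemma}
\label{limit}
Consider a sequence of oriented two-dimensional foliations of a compact manifold,
whose tangent distributions converge in $C^1$ to that of an oriented foliation.
Let $S_n$ be spherical leaves of bounded area, and suppose that $y_n\in S_n$
converge to $y$. Then the limiting leaf $L$ through $y$ is a sphere, and $S_n$
converges to $L$ in $C^1$.
\end{lemma}
{\bf Proof:} Intrinsic discs of a fixed small radius in the leaves have area
bounded below. The intrinsic diameters of the $S_n$ are therefore bounded by some
$D$. Paths in $S_n$ from $y_n$ of length at most $D$ subconverge to paths in $L$.
So every limit of points of the $S_n$ lies in $L$, within leafwise distance $D$ of
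$y$.

Conversely, every path in $L$ from $y$ is a limit of paths in $S_n$. Thus $L$ is
complete and bounded, hence compact. For large $n$ the leaf $S_n$ lies in a thin
tubular neighbourhood of $L$ and is transverse to its fibres. The projection
$S_n\rightarrow L$ is then a covering, and it is a diffeomorphism because $L$ is
oriented.
\koniec
\begin{theo}
Every smooth ASD K\"ahler metric on a complex surface diffeomorphic to
$S^2\times S^2$ is Zollfrei.
\end{theo}
{\bf Proof:} Let $\Sigma^{A'B'}$ be the standard basis of self-dual two-forms. The
K\"ahler form is $\om_{A'B'}\Sigma^{A'B'}$, where $\om_{A'B'}$ is parallel and
definite. Choose the sign of $I$ so that it is compatible with $\om$. Normalise
$\pi^{A'}$ by $|\om_{A'B'}\pi^{A'}\pi^{B'}|=1$. As in \cite{LM}, consider on
$\cal F$ the three-form
\[
\Omega=\theta\wedge\Sigma(\pi),\qquad\theta=\pi_{A'}D\pi^{A'},\qquad
\Sigma(\pi)=\pi_{A'}\pi_{B'}\Sigma^{A'B'},
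\]
where $D$ is the spin connection. Its kernel is the tangent plane to the leaves.
The form $\d\Sigma(\pi)$ is divisible by $\theta$. The form $\d\theta$ is a
constant multiple of the Ricci form, which is anti-self-dual. Hence $\d\Omega=0$,
and $\Omega$ is an invariant transverse measure.

The integral of $\Omega$ over the fibres of $\cal F$ is a non-zero constant
multiple of $\om$, and $\om$ is positive on the leaves. The mean Euler
characteristic of the leaves is therefore a positive multiple of
$c_1(I)\cdot[\om]$. Every symplectic form on $S^2\times S^2$ is diffeomorphic to a
product form \cite{LL,LMc}, so this number is positive. By a theorem of Connes
\cite{Co} (see also \cite{Ca}), an oriented measured foliation by surfaces with
positive mean Euler characteristic has a spherical leaf.

By Reeb stability the union of the spherical leaves is open. In one of its
components all leaves are homologous, so they have the same $\om$-area. Their
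Riemannian areas are then bounded, and the component is closed by Lemma
\ref{limit}. Thus all leaves are spheres. Let $(a,b)$ be their class in the basis
given by the two symplectic factors. Formula (\ref{adjunction}) reads $a+b=2$ and
$ab=1+d$, so $d=0$. Now apply Theorem \ref{LMtheo}.
\koniec
Without a K\"ahler form, the area can be bounded by counting intersections.
\begin{theo}
Let $g_n$ be Zollfrei ASD metrics on $S^2\times S^2$ which converge in $C^2$ to a
smooth metric $g$. Then $g$ is Zollfrei. Consequently every ASD metric which is
joined to the standard one by a path of ASD metrics is Zollfrei.
\end{theo}
{\bf Proof:} The $\alpha$-spheres of $g_n$ are embedded and, by Reeb stability,
homologous. By (\ref{adjunction}) and the positivity of intersections, two
different ones meet in exactly two points.

The limit $g$ is ASD. Identify the bundles $\cal F$ of $g_n$ and $g$ by fibrewise
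projection, so that the distributions converge in $C^1$. Given $y\in\cal F$, let
$S_n$ be the leaf of $g_n$ through $y$.

Suppose that the areas of the $S_n$ are unbounded. Then $S_n$ contains an
unbounded number of disjoint intrinsic discs of a fixed small radius. Along a
subsequence we can choose three of them whose centres converge to the same point
$(x,\Pi)\in\cal F$. All three converge in $C^1$ to a disc in the leaf of $g$
through this point.

Take an $\alpha$-plane $\Pi'\neq\Pi$ at $x$, and let $S_n'$ be the leaf of $g_n$
through $(x,\Pi')$. Since $\Pi'$ is transverse to $\Pi$, for large $n$ the image
of $S_n'$ in $\cal M$ meets the images of all three discs transversally. As $S_n$
is embedded in $\cal M$, the three points are distinct and $S_n'\neq S_n$. This
contradicts the count above.

The areas are therefore bounded, and by Lemma \ref{limit} the leaf of $g$ through
$y$ is a sphere. A double point of its image would be transverse, so it would
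persist in $S_n$. Hence the image is embedded. Both statements now follow from
Theorem \ref{LMtheo}.
\koniec

\section{Appendix: uniform Sobolev estimates}
Assume condition (a) of Theorem \ref{exist}, and put
$\|T\|_j^2=\sum_{i\leq j}\int|\nabla^iT|^2\nu$. The estimates below hold for
tensors $T$ of bounded rank and functions $u,u'$. Their constants depend on $s$
and $A$, but not on the volume or the diameter.

The Euclidean Sobolev inequality in a ball of fixed radius gives the first of
\be
\label{A1}
\sup|T|\leq C\|T\|_3,\qquad\|uu'\|_s\leq C\|u\|_s\|u'\|_s.
\ee
The second follows from the first and the Leibniz rule, since $s/2+3\leq s$.

Integration by parts gives $\|\nabla T\|_0^2\leq C\|T\|_0\|\nabla^2T\|_0$. By
induction, for each $\vartheta>0$,
\be
\label{A2}
\|T\|_{s-1}\leq\vartheta\|T\|_s+C_\vartheta\|T\|_0.
\ee

Two integrations by parts and the Ricci identity give
$\|\nabla^2T\|_0\leq\|\Delta T\|_0+C\|T\|_1$. Apply this to the derivatives of $T$
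and commute $\Delta$ with $\nabla$, which produces only curvature terms of lower
order. The result is $\|T\|_s\leq C(\|PT\|_0+\|T\|_{s-1})$, where
$P=\Delta^{s/2}$. Now take $T=u$ and $T=\d u$, note that
$\|P\d u-\d Pu\|_0\leq C\|\d u\|_{s-2}$, and use (\ref{A2}). This yields
\be
\label{A3}
\|u\|_s\leq C(\|Pu\|_0+\|u\|_0),\qquad
\|\d u\|_s\leq C(\|\d Pu\|_0+\|\d u\|_0).
\ee

\end{document}
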